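\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal{L}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\allowdisplaybreaks

\title{Asymptotics of PDE in random environment\\
by a change of variables and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

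\begin{abstract}
\noindent
We give a short proof of a theorem of Funaki, Hoshino, Sethuraman and Xie
on the equation $\partial_t u=a(\na u)\De u+g(\na u)\xi$ on the circle, where
$\xi$ is a spatial white noise: the solutions with smeared noise converge,
without renormalization, to the unique paracontrolled solution.
A Doss--Sussmann transformation in the space variable removes the singular
products. One heat kernel estimate, combined with the maximum principle,
then gives existence, uniqueness and convergence. The proof also shows that
the solution is global in time and that the convergence is almost sure,
with an algebraic rate.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the convergence theorem of Funaki, Hoshino,
Sethuraman and Xie \cite{FHSX} for a quasilinear PDE with a coefficient that
approaches a spatial white noise. We change the unknown function so that no
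singular product remains, and treat the resulting equation by classical tools.

\subsection{Quasilinear PDE in random environment}

The hydrodynamic limit of a zero-range process in a Sinai-type environment,
found by Landim, Pacheco, Sethuraman and Xue \cite{LPSX}, leads to equations
of the form
\begin{equation}\label{eq:v}
\partial_t v=\De\{\varphi(v)\}+\na\{\chi(v)\xi\},
\end{equation}
where $\na=\partial_x$, $\De=\partial_x^2$ and $\xi=\xi(x)$ is a white noise
or a regularization of it. With $v=\na u$, $a=\varphi'$ and $g=\chi$, this is
the derivative of
\begin{equation}\label{eq:u}
\partial_t u=a(\na u)\De u+g(\na u)\cdot\xi,\qquad x\in\T=\R/\Z .
\end{equation}
For white noise one expects $\na u\in C^{\frac12-}$ and
$\De u,\xi\in C^{-\frac12-}$, so neither product in \eqref{eq:u} is
classically defined.

In \cite{FHSX}, the equation \eqref{eq:u} is solved up to a random time by
the paracontrolled calculus of Gubinelli, Imkeller and Perkowski \cite{GIP},
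in the form given to it by Bailleul, Debussche and Hofmanov\'a \cite{BDH}.
The proof sets up a fixed point problem and derives growth and Lipschitz
bounds for each of its remainder terms. It also needs Schauder estimates for
an operator with variable coefficients, and Gaussian computations for a
resonant term. Building on that result, Funaki and Xie \cite{FX} obtained
global solutions when $a=g'$. We know of no other proof of the theorem of
\cite{FHSX}.

\subsection{Change of variables and maximum principle}

Suppose for the moment that $\xi=\na w$ with a periodic function $w$. At a
fixed time, \eqref{eq:u} is an ordinary differential equation in $x$ for the
slope $v=\na u$,
$$
\na v=-\frac{g(v)}{a(v)}\na w+\frac{\partial_t u}{a(v)},
$$
driven by the single scalar path $w$. Following Doss \cite{Do} and Sussmann
\cite{Su}, we write $v=\theta(w,z)$, where $\theta$ is the flow of the vector
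field $-g/a$. The equation becomes $\partial_t u=k(w,z)\na z$ with a positive
Lipschitz function $k$, and the derivative of $w$ has disappeared.

We freeze the coefficients of this equation at a point and estimate the error
against the heat kernel. This estimate is used twice. With two derivatives on
the kernel, it gives an a priori bound. With no derivative, it compares two
solutions. At a point where their difference is extremal, their slopes agree,
even if their noises differ. The two frozen equations then have the same heat
kernel, and their Duhamel formulas can be subtracted.

The closest earlier work is \cite{FX}. For $\chi=\varphi$, the unknown used
there is $\varphi(v)$ divided by a stationary profile, which is essentially our
$z$ when $\xi$ has mean zero, and Remark 2.1 there applies the maximum
principle to it. Remark 2.2 of \cite{FX} solves the stationary equation for
general $\chi$ by separation of variables and raises the problem of finding a
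corresponding change of the unknown. Freezing coefficients is the classical
method of Schauder. It was developed for singular quasilinear equations in
\cite{OW,OSSW}, and freezing the kernel at the point of evaluation is used
systematically in \cite{CHN}. Adding up one-step errors by the maximum
principle is familiar from monotone approximation schemes, cf.\ \cite{BS}.

\subsection{Main result and structure of the paper}

Let $\xi$ be the spatial white noise on $\T$. A mollifier is any compactly
supported $\psi\in L^1(\R)$ with integral one, and the smeared noise is
$\xi^\e=\psi^\e*\xi$ with $\psi^\e=\e^{-1}\psi(\cdot/\e)$. The spaces $C^\a$
and $\cL_T^\a$ are recalled in Subsection \ref{sec:spaces}, and paracontrolled
solutions in Subsection \ref{sec:para}.

\begin{thm}\label{thm:main}
Let $a,g\in C_b^3(\R)$ with $\inf a>0$, and let $\a\in(\frac43,\frac32)$.
There exist $\rho>0$ and an event of probability one on which the following
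hold for all $T>0$, all $u_0\in C^\a$ and all mollifiers $\psi$.\\
{\rm (i)} The equation \eqref{eq:u} has a unique paracontrolled solution
$u\in\cL_T^\a$ with $u(0)=u_0$. So does the equation with $\xi^\e$ in place of
$\xi$. If $\xi^\e$ is a continuous function, the solution $u^\e$ of the latter
equation agrees with any classical solution starting from $u_0$.\\
{\rm (ii)} There is a finite random constant $K$, independent of $\e$, such
that
$$
\|u^\e-u\|_{\cL_T^\a}\le K\e^\rho,\qquad 0<\e\le1 .
$$
In particular, $u^\e$ converges in probability in $\cL_T^\a$, and the limit
does not depend on $\psi$.
\end{thm}

This contains Theorem 1.1 of \cite{FHSX}, which asserts existence, uniqueness
and convergence in probability up to some random time.

Section \ref{sec:red} introduces the reduced equation. Section \ref{sec:solve}
solves it and proves Theorem \ref{thm:main}. Besides interpolation, these
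sections use only Young's integral and the classical solvability of
\eqref{eq:u} for smooth data. Section \ref{sec:dict} checks that reduced and
paracontrolled solutions are the same. Paraproduct estimates enter only there,
because they are needed to define paracontrolled solutions. No lemma of
\cite{FHSX} is used.

\section{Reduction to an equation without singular products}\label{sec:red}

In this section we rewrite \eqref{eq:u} in terms of the new variable $z$.
The noise is deterministic except in the proof of Theorem \ref{thm:main}
and in Remark \ref{rem:uprime}.

\subsection{Function spaces, exponents and Young's integral}\label{sec:spaces}

Functions on $\T$ are regarded as periodic functions on $\R$. We write
$\|f\|_\infty$ for the supremum norm and $[f]_p$ for the H\"older seminorm of
order $p\in(0,1)$. The space $C^p=B^p_{\infty,\infty}(\T)$ is the usual H\"older
space when $p>0$ is not an integer. For $p\in(0,2)$, let $\cL_T^p$ be the space
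of maps $f:[0,T]\to C^p$, continuous on $(0,T]$, such that
$$
\|f\|_{\cL_T^p}:=\sup_{0\le t\le T}\|f(t)\|_{C^p}
+\sup_{0\le s<t\le T}\frac{\|f(t)-f(s)\|_\infty}{(t-s)^{p/2}}<\infty .
$$
The definition in \cite{FHSX} also asks for continuity in $C^p$ at $t=0$.
Even for the heat equation, a solution can have this property with $p=\a$ only
if $u_0$ lies in the closure of $C^\infty(\T)$ in $C^\a$. Remark \ref{rem:zero}
shows that our solutions have it for every such $u_0$.

As in \cite{FHSX}, fix any $\b\in(\frac13,\a-1)$ and $\ga\in(2\b+1,\a+\b)$.
Put
$$
\ka=\a-1,\qquad \mu=\ga-1,\qquad \nu=\frac{\mu-\ka}2,\qquad
\de=\frac{\ka+\mu-1}2,
$$
and fix $\la\in(\ka,\frac12)$. Then
$\frac13<\b<\ka<\la<2\b<\mu<\ka+\b<1$. In particular, $\b+\mu>1$ and
$\nu,\de\in(0,\frac12)$.

By a \emph{noise} we mean a distribution $\xi=\si+\na w$, where $\si\in\R$ and
$w\in C^\la$ has mean zero. We fix $T$ and a number $L$ such that
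$|\si|+\|w\|_{C^\la}\le L$ for all noises under consideration. The constants in
$\lesssim$ and $O(\cdot)$ depend only on $a$, $g$, the exponents, $T$ and $L$.
The distance between two noises is
\begin{equation}\label{eq:eta}
\eta=|\si-\tilde\si|+[w-\tilde w]_\ka .
\end{equation}

We recall Young's theorem \cite{Yo}. If $p,q\in(0,1)$ and $p+q>1$, and if $f$
and $z$ are H\"older continuous of orders $p$ and $q$ on an interval $I$ of
length $r$, then the Riemann--Stieltjes integral of $f$ against $z$ exists and
\begin{equation}\label{eq:young}
\Big|\int_I f\,dz\Big|\le C_{p,q}\Big(\sup_I|f|+r^p[f]_{p,I}\Big)\,r^q[z]_{q,I}.
\end{equation}
Thus $\langle f\na z,\phi\rangle:=\int\phi f\,dz$ defines a distribution
$f\na z$, which depends continuously on $(f,z)\in C^p\times C^q$. It is the
ordinary product if $z$ is Lipschitz continuous.

\subsection{Derivation of the reduced equation}

Let $b=g/a\in C_b^3(\R)$, and let $\theta$ be the flow defined by
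$$
\partial_\om\theta(\om,z)=-b(\theta(\om,z)),\qquad \theta(0,z)=z,
\qquad \om,z\in\R .
$$
It satisfies $\theta(\om+\om',z)=\theta(\om,\theta(\om',z))$. Set
$$
m(\om,z)=\partial_z\theta(\om,z)
=\exp\Big(-\int_0^\om b'(\theta(\om',z))\,d\om'\Big),\qquad
k=a(\theta)\,m .
$$
On the strip $\{|\om|\lesssim1,\ z\in\R\}$, the functions $\theta$, $m$ and $k$
are Lipschitz continuous, and $m$ and $k$ are bounded above and bounded away
from zero. Given $v$, we always define $z$ by
$$
z=\theta(-w,v),\qquad\text{that is,}\qquad v=\theta(w,z).
$$
If $w$ and $v$ are $C^1$, then $\na v=-b(v)\na w+m(w,z)\na z$, and therefore
\begin{equation}\label{eq:chain}
a(v)\na v+g(v)\xi=k(w,z)\na z+\si g(v).
\end{equation}
By \eqref{eq:young}, the right hand side makes sense for every noise as soon as
$z\in C^\mu$.

\begin{defn}\label{def:red}
Let $u$ and $v=\na u$ be continuous on $[0,T]\times\T$. We call $u$ a
\emph{reduced solution} if
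$$
N=N_T:=\sup_{0<t\le T}\big([z(t)]_\ka+t^\nu[z(t)]_\mu\big)<\infty
$$
and, in the sense of distributions,
\begin{equation}\label{eq:red}
\partial_t u=k(w,z)\na z+\si g(v).
\end{equation}
We write $Q=(1+N)^2$.
\end{defn}

Tested against a smooth function of $x$, the right hand side of \eqref{eq:red}
is continuous in $t>0$ by interpolation, and it is integrable at $t=0$. Note
that $u(s+\cdot)$ is again a reduced solution. The equation converts the spatial
regularity of $z$ into regularity in time.

\begin{lem}\label{lem:time}
For a reduced solution and $0\le s<t\le T$, we have
$$
\|z(t)-z(s)\|_\infty\lesssim Q\,t^{-\nu}(t-s)^{\mu/2}\le Q\,(t-s)^{\ka/2}.
$$
\end{lem}

\begin{proof}
Let $r=\sqrt{t-s}$ and let $I$ be an interval of length $r$. Take a smooth
probability density $\phi$ supported in $I$ with
$|\na^n\phi|\lesssim r^{-1-n}$ for $n\le2$. Since $[k(w,z)]_\ka\lesssim1+N$,
testing \eqref{eq:red} with $\na\phi$ and using \eqref{eq:young} gives
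$$
\Big|\int\phi\,\big(v(t)-v(s)\big)\,dy\Big|
\lesssim Q\,r^{\mu-2}\int_s^t\tau^{-\nu}d\tau\lesssim Q\,t^{-\nu}r^\mu .
$$
Hence $|v(t,y)-v(s,y)|$, and with it $|z(t,y)-z(s,y)|$, obeys the same bound at
some $y\in I$. The oscillation of $z(t)$ on $I$ is at most $Nt^{-\nu}r^\mu$.
That of $z(s)$ is at most
$N\min\{r^\ka,s^{-\nu}r^\mu\}\lesssim Nt^{-\nu}r^\mu$, because
$t\le2\max\{r^2,s\}$. This proves the first inequality. The second follows from
$t\ge r^2$.
\end{proof}

\subsection{Paracontrolled solutions}\label{sec:para}

Let $\De_j$, $j\ge-1$, be the Littlewood--Paley blocks and $S_j=\sum_{i<j}\De_i$.
The paraproduct and the resonant product are
$$
\Pi_fh=\sum_jS_{j-1}f\,\De_jh,\qquad \Pi(f,h)=\sum_{|i-j|\le1}\De_if\,\De_jh .
$$
In the modified paraproduct $\bar\Pi_fh$, the factor $S_{j-1}f$ is also averaged
in time at scale $2^{-2j}$ against a smooth compactly supported kernel, with $f$
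extended constantly outside $[0,T]$; see (36) of \cite{GIP}. Let $X$ be the mean
zero solution of $-\De X=\xi-\si$, so that $\na X=-w$.

\begin{defn}\label{def:para}
A function $u\in\cL_T^\a$ is a \emph{paracontrolled solution} if
$u':=b(\na u)\in\cL_T^\b$,
\begin{equation}\label{eq:ansatz}
u^\sharp:=u-\bar\Pi_{u'}X\in\cL_T^\a,\qquad
\sup_{0<t\le T}t^{\frac{\ga-\a}2}\|u^\sharp(t)\|_{C^\ga}<\infty,
\end{equation}
and \eqref{eq:u} holds in the sense of distributions, with the paracontrolled
products recalled in Subsection \ref{sec:prod}.
\end{defn}

This is the notion of solution that Section 2.3 of \cite{FHSX} expresses as a
fixed point problem. The next proposition is proved in Section \ref{sec:dict}.

\begin{prop}\label{prop:dict}
A function $u\in\cL_T^\a$ is a paracontrolled solution if and only if it is a
reduced solution.
\end{prop}

\section{Solving the reduced equation}\label{sec:solve}

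We now solve \eqref{eq:red} on an arbitrary time interval and show that the
solution depends continuously on the noise.

\subsection{Formulation of the result and proof of Theorem \ref{thm:main}}

\begin{thm}\label{thm:red}
Let $\|u_0\|_{C^\a}\le L$.\\
{\rm (i)} For every noise there is a unique reduced solution $u$ on $[0,T]$ with
$u(0)=u_0$, and it belongs to $\cL_T^\a$.\\
{\rm (ii)} If $u$ and $\tilde u$ are the solutions for two noises at distance
$\eta$, then $\|u-\tilde u\|_{\cL_T^\a}\lesssim\eta^{\rho_0}$, where $\rho_0>0$
depends only on the exponents.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The white noise equals $\si+\na w$, where $\si=\xi(\T)$ and $w$ is a Brownian
bridge minus its spatial mean. We work on the event $\{w\in C^\la\}$, which has
probability one. Then $\xi^\e=\si+\na w^\e$ with $w^\e=\psi^\e*w$. The family
$w^\e$ is bounded in $C^\la$, and $\|w^\e-w\|_\infty\le K\e^\la$. By
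interpolation, $[w^\e-w]_\ka\le K\e^{\la-\ka}$ with another $K$. Theorem
\ref{thm:red} and Proposition \ref{prop:dict} now give existence, uniqueness and
(ii), with $\rho=(\la-\ka)\rho_0$. The solutions are random variables, since
they are continuous functions of $(\si,w)$.

Finally, let $\xi^\e$ be continuous and let
$\bar u\in C([0,T]\times\T)\cap C^{1,2}((0,T]\times\T)$ be a classical solution
starting from $u_0$. By \eqref{eq:chain}, it is a reduced solution on $[s,T]$
for each $s>0$. Proposition \ref{prop:stab} below, with $\eta=0$, gives
$\|\bar u(t)-u^\e(t)\|_\infty\le\|\bar u(s)-u^\e(s)\|_\infty$ for $t\ge s$.
Letting $s\downarrow0$, we obtain $\bar u=u^\e$.
\end{proof}

\subsection{Freezing the coefficients}

Let $u$ be a reduced solution and fix $(t,x)\in(0,T]\times\T$. A star denotes the
value at this point, for example $z_*=z(t,x)$, $a_*=a(v(t,x))$ and
$k_*=k(w(x),z_*)$. We compare $v$ with the time-independent function
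\begin{equation}\label{eq:V}
V(y)=\theta(w(y),z_*)=\theta\big(w(y)-w(x),v_*\big).
\end{equation}
Since $b$ is bounded, $[V]_\ka+[V]_\la\lesssim1$ independently of $u$. Define the
error $E$ on $(0,t]\times\T$ by
\begin{equation}\label{eq:frozen}
\partial_t u=a_*\na(v-V)+\si g_*+E,
\end{equation}
and let $P_\tau=e^{\tau a_*\De}$. The Gaussian form of the kernel gives
\begin{equation}\label{eq:heat}
|\na P_\tau f(x)|\lesssim\tau^{\frac{p-1}2}\sup_{y\ne x}
\frac{|f(y)-f(x)|}{|y-x|^p},\qquad p\in\{\ka,\la\}.
\end{equation}
The following lemma is the main estimate of the paper.

\begin{lem}\label{lem:key}
For $0<s<t$ and $n\in\{0,2\}$, we have
$$
|\na^nP_{t-s}E(s)(x)|\lesssim Q^2s^{-\nu}(t-s)^{\de-\frac n2}.
$$
\end{lem}

\begin{proof}
Write $v-V=m_*(z-z_*)+R$, where $R=\int_{z_*}^z\big(m(w,z')-m_*\big)dz'$. Since
$a_*m_*=k_*$, the equation \eqref{eq:red} gives, with $k=k(w,z)$,
\begin{equation}\label{eq:E}
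E=(k-k_*)\na z-a_*\na R+\si\big(g(v)-g_*\big).
\end{equation}
Let $r=\sqrt{t-s}$. For $j\in\Z$, put $I_j=[x+jr,x+(j+1)r]$ and $J=1+|j|$. By
Lemma \ref{lem:time} and the definition of $N$, at time $s$ we have on $I_j$
$$
|z-z_*|\lesssim JQ\,t^{-\nu}r^\mu\le JQ\,r^\ka,\qquad |w-w_*|\lesssim Jr^\ka .
$$
As $\theta$, $m$ and $k$ are Lipschitz continuous, it follows that on $I_j$
$$
|k-k_*|+r^\ka[k]_\ka+|g(v)-g_*|\lesssim JQ\,r^\ka,\qquad
|R|\lesssim J^2Q^2s^{-\nu}r^{\ka+\mu}.
$$
We have to pair \eqref{eq:E} with the kernel $G(y)$ of
$f\mapsto\na^nP_{t-s}f(x)$ on $\R$, which satisfies
$|G|+r|\na G|\lesssim r^{-n-1}e^{-|j|}$ on $I_j$. Using \eqref{eq:young} for the
first integral, we get
$$
\Big|\int_{I_j}G\,(k-k_*)\,dz\Big|+\int_{I_j}|R\,\na G|\,dy
+\int_{I_j}|G\,(g(v)-g_*)|\,dy
\lesssim J^2e^{-|j|}Q^2s^{-\nu}r^{\ka+\mu-1-n};
$$
for the third integral, note that $1\lesssim s^{-\nu}r^{\mu-1}$. Summing over
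$j$ completes the proof.
\end{proof}

For $0\le s<t$, the function $\tau\mapsto P_{t-\tau}u(\tau)(x)$ is continuous on
$[s,t]$. Differentiating it on $(s,t)$ by means of \eqref{eq:frozen}, we obtain
Duhamel's formula
\begin{equation}\label{eq:duhamel}
u(t,x)=P_{t-s}u(s)(x)+(t-s)\si g_*
+\int_s^tP_{t-\tau}\big(E(\tau)-a_*\na V\big)(x)\,d\tau .
\end{equation}
The integral converges absolutely by \eqref{eq:heat} and Lemma \ref{lem:key}.

\subsection{Stability estimate and a priori estimate}

\begin{prop}\label{prop:stab}
Let $u$ and $\tilde u$ be reduced solutions for two noises at distance $\eta$,
and let $Q$ be the larger of their two constants. Then $d=u-\tilde u$ satisfies
$$
\|d(t)\|_\infty\le\|d(0)\|_\infty+C\,Q^2\,t^{\a/2}\,\eta^{\frac\de{1+\de}},
\qquad 0\le t\le T,
$$
with $C\lesssim1$.
\end{prop}

\begin{proof}
Let $0\le s<t$, and let $x$ be a point where $|d(t,\cdot)|$ is maximal. Then
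$\na d(t,x)=0$, so the two solutions have the same $v_*$ at $(t,x)$. Hence they
have the same $a_*$, the same $g_*$ and the same semigroup $P$. By \eqref{eq:V},
$$
|V(y)-\tilde V(y)|\le\|b\|_\infty\,\eta\,|y-x|^\ka .
$$
Subtract the two formulas \eqref{eq:duhamel}. Using
$|P_{t-s}d(s)(x)|\le\|d(s)\|_\infty$, \eqref{eq:heat} and Lemma \ref{lem:key}
with $n=0$, we find
$$
\|d(t)\|_\infty\le\|d(s)\|_\infty+C\eta\,(t-s)^{\a/2}
+CQ^2(t-s)^\de\int_s^t\tau^{-\nu}d\tau .
$$
Divide $[0,t]$ into $\ell$ equal intervals and add these inequalities. Since
$\de+1-\nu=\ka+\frac12\ge\frac\a2$, the result is
$$
\|d(t)\|_\infty\le\|d(0)\|_\infty+Ct^{\a/2}\big(\ell\eta+Q^2\ell^{-\de}\big).
$$
If $\eta=0$, let $\ell\to\infty$. Otherwise take
$\ell=\lceil\eta^{-1/(1+\de)}\rceil$ and recall that $\eta\lesssim1$.
\end{proof}

For smooth data we use the following classical fact, see \cite[Chapter V,
Theorems 6.1 and 8.1]{LSU} and also \cite[Section 2.1]{FX}. If
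$u_0,\xi\in C^\infty(\T)$, the problem
$$
\partial_tv=\na\big(a(v)\na v+g(v)\xi\big),\qquad v(0)=\na u_0,
$$
has a solution $v\in C^{1,2}([0,\infty)\times\T)$. Then
$u(t)=u_0+\int_0^t(a(v)\na v+g(v)\xi)\,ds$ satisfies $\na u=v$ and solves
\eqref{eq:u}. By \eqref{eq:chain}, it is a reduced solution. We take no
quantitative bound from the classical theory.

\begin{prop}\label{prop:apriori}
Let $u_0$ and $\xi$ be smooth, with $\|u_0\|_{C^\a}\le L$. Then the above
solution satisfies
\begin{equation}\label{eq:apriori}
N_T\lesssim1,\qquad
\|\partial_tu(t)\|_\infty+\|\na z(t)\|_\infty\lesssim t^{\frac{\ka-1}2},
\quad 0<t\le T.
\end{equation}
\end{prop}

\begin{proof}
For $\tau\le T$, set
$M=M(\tau)=\sup_{0\le t\le\tau}t^{\frac{1-\ka}2}\|\partial_tu(t)\|_\infty$.
This is a continuous function of $\tau$ with $M(0)=0$.

\noindent{\it Step 1.} We show that $N_\tau\lesssim1+M$. Let $0<t\le\tau$ and
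$r=\sqrt t$. By \eqref{eq:red} and the definition of $M$,
$$
\|\na z(t)\|_\infty\lesssim(1+M)\,r^{\ka-1},\qquad
\|u(t)-u_0\|_\infty\lesssim Mr^{1+\ka}.
$$
By the mean value theorem for $u(t)-u_0$, every interval of length $r$ contains
a point where $|v(t)-v(0)|\lesssim Mr^\ka$, and hence
$|z(t)-z(0)|\lesssim Mr^\ka$. The bounds on $\na z(t)$ and
$[z(0)]_\ka\lesssim1$ then give $\|z(t)-z(0)\|_\infty\lesssim(1+M)r^\ka$. Using
the bound on $\na z(t)$ for $|x-y|\le r$ and the last bound for $|x-y|>r$, we get
$$
|z(t,x)-z(t,y)|\lesssim(1+M)\min\{r^{\ka-1}|x-y|,\ |x-y|^\ka\}.
$$
The minimum is at most $t^{-\nu}|x-y|^\mu$, which proves the claim.

\noindent{\it Step 2.} We bound $M$ on a short interval. Freeze the coefficients
at $(t,x)$ with $0<t\le\tau$, and put $Y=v-V$. Then
$\na Y(t,x)=m_*\na z(t,x)$, so that $\partial_tu(t,x)=a_*\na Y(t,x)+\si g_*$.
By \eqref{eq:frozen}, $Y$ is a classical solution of
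$\partial_tY=a_*\De Y+\na E$. Therefore
$$
\na Y(t,x)=\na P_tY(0)(x)+\int_0^t\na^2P_{t-s}E(s)(x)\,ds .
$$
Since $[Y(0)]_\ka\lesssim1$, the first term is $O(t^{\frac{\ka-1}2})$ by
\eqref{eq:heat}. By Lemma \ref{lem:key} with $n=2$, applied on $[0,\tau]$, the
second is bounded by a constant times
$$
(1+N_\tau)^4\int_0^ts^{-\nu}(t-s)^{\de-1}ds\lesssim(1+N_\tau)^4\,t^{\ka-\frac12}.
$$
Together with Step 1, this yields
$$
M(\tau)\le C_1+C_1\tau^{\ka/2}\big(1+M(\tau)\big)^4
$$
with $C_1\lesssim1$. Choose $\tau_0\in(0,T]$ such that
$C_1\tau_0^{\ka/2}(2+C_1)^4<1$. Then $M$ cannot take the value $C_1+1$ on
$[0,\tau_0]$, so $M(\tau_0)\le C_1+1$ by continuity.

\noindent{\it Step 3.} Let $t\ge\tau_0$ and $s>0$. Proposition \ref{prop:stab}
with $\eta=0$, applied to $u(\tau_0+s+\cdot)$ and $u(\tau_0+\cdot)$, gives
$$
\|u(t+s)-u(t)\|_\infty\le\|u(\tau_0+s)-u(\tau_0)\|_\infty .
$$
Hence $\|\partial_tu(t)\|_\infty\le\|\partial_tu(\tau_0)\|_\infty$. Thus
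$M(T)\lesssim1$, and Step 1 gives \eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

(i) Uniqueness is Proposition \ref{prop:stab} with $\eta=0$. For existence,
convolve $u_0$ and $w$ with a smooth approximate identity, and let $u_n$ be the
corresponding classical solutions. They satisfy \eqref{eq:apriori} uniformly in
$n$. Since $u_n(0)\to u_0$ uniformly and $w_n\to w$ in $C^\ka$, Proposition
\ref{prop:stab} shows that $u_n$ converges uniformly on $[0,T]\times\T$ to some
$u$. The seminorms $[v_n(t)]_\ka$ are bounded, so $v_n$ and $z_n$ converge
uniformly as well, by interpolation. For each $t>0$, the derivatives
$\na z_n(t)$ converge weakly$*$ in $L^\infty$, while $k(w_n,z_n)$ converges
uniformly. By dominated convergence in $t$, the limit solves \eqref{eq:red}, and
it inherits \eqref{eq:apriori}. In particular, since $\ka<\la<\mu$,
\begin{equation}\label{eq:bounds}
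\|u(t)\|_{C^\a}\lesssim1,\qquad
\|u(t)\|_{C^{1+\la}}\lesssim t^{\frac{\ka-\la}2},\qquad
\|u(t)-u(s)\|_\infty\lesssim t^{\frac\a2-1}(t-s)
\end{equation}
for $0\le s<t\le T$. The last bound comes from integrating
$\|\partial_tu\|_\infty$ and using
$t^{\a/2}-s^{\a/2}\le t^{\frac\a2-1}(t-s)$. These bounds and interpolation give
$u\in\cL_T^\a$.

(ii) Let $d=u-\tilde u$ and $\eta_1=\eta^{\de/(1+\de)}$. Proposition
\ref{prop:stab} gives $\|d(t)\|_\infty\lesssim\eta_1t^{\a/2}$. We interpolate
this with \eqref{eq:bounds}. With $\vartheta=\a/(1+\la)<1$, the powers of $t$
cancel:
\begin{equation}\label{eq:interp}
\|d(t)\|_{C^\a}\lesssim\|d(t)\|_\infty^{1-\vartheta}\,
\|d(t)\|_{C^{1+\la}}^\vartheta
\lesssim\big(t^{-\a/2}\|d(t)\|_\infty\big)^{1-\vartheta}
\lesssim\eta_1^{1-\vartheta}.
\end{equation}
Similarly, for $s<t$,
$$
\|d(t)-d(s)\|_\infty\lesssim\min\big\{\eta_1t^{\frac\a2},\
t^{\frac\a2-1}(t-s)\big\}\le\eta_1^{1-\frac\a2}(t-s)^{\frac\a2}.
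$$
Since $\vartheta>\a/2$, this proves (ii) with
$\rho_0=(1-\vartheta)\de/(1+\de)$. \qed

\begin{rem}\label{rem:zero}
Let $c^\a$ be the closure of $C^\infty(\T)$ in $C^\a$. The solution is continuous
in $C^\a$ at $t=0$ if and only if $u_0\in c^\a$. The condition is necessary,
because $u(t)\in C^{1+\la}\subset c^\a$ for $t>0$. Conversely, if $u_0\in c^\a$,
then $e^{t\De}u_0\to u_0$ in $C^\a$ and
$\|e^{t\De}u_0-u_0\|_\infty=o(t^{\a/2})$. Taking $s=0$ in \eqref{eq:duhamel} and
$p=\la$ in \eqref{eq:heat}, we get
$u(t,x)=P_tu_0(x)+O(t^{\frac{1+\la}2})$. Hence $d(t)=u(t)-e^{t\De}u_0$ satisfies
$\|d(t)\|_\infty=o(t^{\a/2})$. The first two inequalities of \eqref{eq:interp}
hold for this $d$, so $d(t)\to0$ in $C^\a$.
\end{rem}

\section{Proof of Proposition \ref{prop:dict}}\label{sec:dict}

It remains to translate between Definitions \ref{def:red} and \ref{def:para}.
We show that $\na u^\sharp$ and $z$ have the same regularity, and that the
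identity \eqref{eq:chain} remains true for paracontrolled products.

\subsection{Increments of paraproducts}

The first lemma is a form of the known relation between paraproducts and
controlled paths, cf.\ \cite{GIP}. We include the proof.

\begin{lem}\label{lem:inc}
Let either $B=\Pi_f\na X$ with $A=\|f\|_{C^\b}<\infty$, or
$B=\na\bar\Pi_fX$ at a fixed time, with $A=\|f\|_{\cL_T^\b}<\infty$. Then
\begin{equation}\label{eq:inc}
\big|B(y)-B(x)+f(x)\big(w(y)-w(x)\big)\big|\lesssim A\,|y-x|^{\ka+\b}.
\end{equation}
In the second case, $\bar\Pi_fX\in\cL_T^\a\cap C([0,T],C^\a)$.
\end{lem}

\begin{proof}
We may assume $A=1$. Write $\bar\Pi_fX=\sum_jf_j\De_jX$. As $f_j$ is an average
of $f$ at the parabolic scale $2^{-j}$, we have
$$
\|f_j-f\|_\infty\lesssim2^{-j\b},\qquad
\|\na^nf_j\|_\infty\lesssim2^{j(n-\b)}\ \ (n=1,2),\qquad
\|\partial_tf_j\|_\infty\lesssim2^{2j},
$$
while $\|\na^n\De_jX\|_\infty\lesssim2^{j(n-1-\la)}\lesssim2^{j(n-1-\ka)}$ for
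$n\le2$. With the notation $h|_x^y=h(y)-h(x)$, the expression inside the
absolute value in \eqref{eq:inc} is the sum over $j$ of
$$
-f_j\big|_x^y\,\De_jw(y)-\big(f_j(x)-f(x)\big)\,\De_jw\big|_x^y
+(\na f_j\,\De_jX)\big|_x^y .
$$
Put $r=|y-x|$. Each of the three terms is $O(2^{j(1-\ka-\b)}r)$ if $2^jr\le1$,
and $O(2^{-j\ka}r^\b)$ if $2^jr>1$. Summation gives \eqref{eq:inc}, because
$\ka+\b<1$. For $B=\Pi_f\na X$ the proof is the same, with $f_j=S_{j-1}f$ and
without the third term.

Since $\la>\ka$, the series for $\bar\Pi_fX$ converges in $C([0,T],C^\a)$. Its
increment between the times $s$ and $t$ is bounded by a constant times
$\sum_j2^{-j\a}\min\{1,2^{2j}|t-s|\}\lesssim|t-s|^{\a/2}$.
\end{proof}

\begin{lem}\label{lem:equiv}
Let $v\in C^\ka$ and $z=\theta(-w,v)$, and let $B$ satisfy \eqref{eq:inc} with
$f=b(v)$. Then
$$
[z]_\mu\lesssim1+A+[v-B]_\mu,\qquad [v-B]_\mu\lesssim1+A+[z]_\mu .
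$$
\end{lem}

\begin{proof}
We have $\theta(\om,v)=v-b(v)\om+O(\om^2)$ and $\mu<\ka+\b<2\ka$. Hence, for
$|y-x|\le1$,
\begin{align*}
\theta(w(y),z(y))-\theta(w(y),z(x))
&=v(y)-\theta\big(w(y)-w(x),v(x)\big)\\
&=(v-B)\big|_x^y+O\big((1+A)|y-x|^\mu\big).
\end{align*}
The left hand side is comparable to $z(y)-z(x)$, since $m$ is bounded above and
bounded away from zero.
\end{proof}

\subsection{The paracontrolled products}\label{sec:prod}

The definition of the products rests on the following statements, which are
Lemmas 2.1, 2.4 and 2.7 of \cite{GIP}.
\begin{itemize}
\setlength\itemsep{0em}
\item The paraproduct is continuous from $L^\infty\times C^q$ to $C^q$, and from
$C^p\times C^q$ to $C^{p+q}$ if $p<0$. The resonant product is continuous from
$C^p\times C^q$ to $C^{p+q}$ if $p+q>0$.
\item The commutator $\mathsf C(f,h,\zeta)=\Pi(\Pi_fh,\zeta)-f\Pi(h,\zeta)$
extends to a continuous map from $C^p\times C^q\times C^r$ to $C^{p+q+r}$ if
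$0<p<1$ and $q+r<0<p+q+r$.
\item For $F\in C_b^3(\R)$ and $\frac13<\ka<\frac12$, the map
$\mathsf P_F(v,\zeta)=\Pi(F(v),\zeta)-F'(v)\Pi(v,\zeta)$ extends to a continuous
map from $C^\ka\times C^{\ka-1}$ to $C^{3\ka-1}$.
\end{itemize}
The only further ingredient is the resonant product of $\na X$ and $\xi$. For
smooth $w$, Leibniz's rule gives
\begin{equation}\label{eq:res}
\Pi(\na X,\xi)=-\Pi(w,\si)-\tfrac12\na\Pi(w,w).
\end{equation}
The right hand side is continuous from $\R\times C^\ka$ to $C^{2\ka-1}$, and we
take it as the definition for a general noise. It is then the limit of
$\Pi(\na X^\e,\xi^\e)$ for every mollifier, so it is the enhancement used in
\cite{FHSX}.

Let $u$ satisfy \eqref{eq:ansatz}, fix $t>0$, and put $f=u'(t)$ and
$v=\na u(t)$. By Lemma \ref{lem:inc}, $v^\sharp:=v-\Pi_f\na X$ belongs to
$C^\mu$. Both $\zeta=\xi$ and $\zeta=\na v$ have the form
$\zeta=\Pi_h\xi+\zeta^\sharp$ with $\zeta^\sharp\in C^{\mu-1}$. In the first case
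$h=1$ and $\zeta^\sharp$ is smooth. In the second case $h=-f$ and
$\zeta^\sharp=\Pi_{\na f}\na X+\na v^\sharp$. The products $g(v)\cdot\xi$ and
$a(v)\cdot\na v$ are defined by
\begin{align}\label{eq:prod}
F(v)\cdot\zeta:={}&\Pi_{F(v)}\zeta+\Pi_\zeta F(v)+\mathsf P_F(v,\zeta)
+F'(v)\big\{fh\,\Pi(\na X,\xi)+f\,\mathsf C(h,\xi,\na X)\\
&\qquad+f\,\Pi(\na X,\zeta^\sharp)+\mathsf C(f,\na X,\zeta)
+\Pi(v^\sharp,\zeta)\big\}.\notag
\end{align}
In \cite{FHSX} some terms are written with $\bar\Pi$ instead of $\Pi$. This moves
classically defined terms from one summand to another and does not change the
sum.

We need two properties of \eqref{eq:prod}. If $w$, $f$ and $v$ are $C^2$, the
braces contain $\Pi(v,\zeta)$, and \eqref{eq:prod} is the pointwise product.
Moreover, by the statements above and \eqref{eq:res}, both products are
continuous functions of
\begin{equation}\label{eq:data}
(\si,w,f,v^\sharp)\in\R\times C^\ka\times C^\b\times C^{\mu'}
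\end{equation}
with values in $C^{\ka-1}$, for every $\mu'\in(2\b,\mu]$.

\subsection{Conclusion of the proof}

\noindent{\it Step 1.} We compare the regularity conditions. If
$u\in\cL_T^\a$, then $v=\na u$ is jointly continuous by interpolation, and
$[z(t)]_\ka$ is bounded. We apply Lemmas \ref{lem:inc} and \ref{lem:equiv} with
$B=\na\bar\Pi_{u'}X$, for which $v-B=\na u^\sharp$, and note that
$\frac{\ga-\a}2=\nu$. If $u$ is a paracontrolled solution, they give
$N_T<\infty$. If $u$ is a reduced solution, then $u'=b(v)\in\cL_T^\b$ by Lemma
\ref{lem:time} and $\b<\ka$, and the same two lemmas give \eqref{eq:ansatz}.

\noindent{\it Step 2.} We show that, under these conditions, the right hand sides
of \eqref{eq:u} and \eqref{eq:red} coincide at each $t>0$. Let $w_n$ and $z_n$ be
smooth mollifications of $w$ and $z=z(t)$, and put
$$
\xi_n=\si+\na w_n,\qquad v_n=\theta(w_n,z_n),\qquad f_n=b(v_n),\qquad
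v_n^\sharp=v_n+\Pi_{f_n}w_n .
$$
The sequences $w_n$, $v_n$ and $f_n$ converge uniformly and are bounded in
$C^\la$, so they converge in $C^\ka$ to $w$, $v$ and $f$. Hence
$v_n^\sharp\to v^\sharp$ in $C^\ka$. Since $z_n$ is bounded in $C^\mu$, so is
$v_n^\sharp$, by Lemmas \ref{lem:inc} and \ref{lem:equiv}. Therefore $z_n\to z$
and $v_n^\sharp\to v^\sharp$ in $C^{\mu'}$ for $\mu'\in(2\b,\mu)$. For each $n$,
the products are pointwise ones, and \eqref{eq:chain} reads
$$
a(v_n)\cdot\na v_n+g(v_n)\cdot\xi_n=k(w_n,z_n)\na z_n+\si g(v_n).
$$
The left hand side converges by the continuity in \eqref{eq:data}. The right hand
side converges by \eqref{eq:young}, since $k(w_n,z_n)\to k(w,z)$ in $C^\b$ and
$\b+\mu'>1$. The limit is \eqref{eq:chain} for $v$ and $\xi$, which completes the
proof of Proposition \ref{prop:dict}. \qed

\begin{rem}\label{rem:uprime}
Definition \ref{def:para} includes the relation $u'=b(\na u)$, as does the fixed
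point problem of \cite{FHSX}. For white noise, uniqueness holds even if one
allows an arbitrary $u'\in\cL_T^\b$, because this relation then follows from the
equation. Indeed, $(f,h)\mapsto\Pi_f\Pi_h\xi-\Pi_{fh}\xi$ is bounded from
$C^\b\times C^\b$ to $C^{\ka+\b-1}$ by Lemma 2.6 of \cite{GP}. So, by
\eqref{eq:prod}, the right hand side of \eqref{eq:u} equals
$\Pi_{g(v)-a(v)u'}\xi$ up to a term whose $C^{\mu-1}$-norm is at most a multiple
of $t^{-\nu}$. Integrating over $[s,t]$, we get $\Pi_H\xi\in C^{\mu-1}$ for
$H=\int_s^t(g(v)-a(v)u')\,d\tau$, and hence $\Pi_Hw\in C^\mu$. By
\eqref{eq:inc}, $w$ is $\mu$-H\"older continuous near every point where $H\ne0$.
A Brownian path has this property on no interval, since $\mu>\frac12$. Thus
$H=0$ for all $s<t$.
\end{rem}

\end{document}
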